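\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf T}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert_2}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\title[A variational proof of the sharp JL bound]
{A Variational Proof of the Sharp Johnson--Lindenstrauss Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jain recently proved that any $n$ points in $\R^d$ can be mapped linearly, with distortion at most $1+\varepsilon$, into a Euclidean space of dimension
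\[
 O\left(\min\left\{d,n-1,\frac{\log(2+\varepsilon^2n)}{\varepsilon^2}\right\}\right),
\]
settling a conjecture of Larsen and Nelson. His proof runs a constrained Brownian motion on symmetric matrices. We give a short proof that uses no probability. The required matrix is a minimizer of one explicit function on a compact set, and its properties follow from the second derivative test and Bessel's inequality.
\end{abstract}

\maketitle

\section{Introduction}

How many dimensions are needed to represent the distances among $n$ points of Euclidean space up to a factor $1+\varepsilon$? To make the question precise, say that a map $f$ into a Euclidean space has \emph{distortion at most $D$} on a set $X\subseteq\R^d$ if, for some $c>0$,
\[
 c\norm{x-y}\leq\norm{f(x)-f(y)}\leq Dc\norm{x-y}
 \qquad(x,y\in X).
\]

Johnson and Lindenstrauss \cite{JL} showed that $O(\varepsilon^{-2}\log n)$ dimensions suffice, and $\min\{d,n-1\}$ dimensions suffice trivially. Lower bounds were proved by Alon \cite{Alon} and then by Larsen and Nelson, first for linear maps \cite{LNlinear} and later for arbitrary maps \cite{LNnonlinear}. These left a gap when $\varepsilon$ is close to $n^{-1/2}$, and Larsen and Nelson conjectured that the answer always has order
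\[
 \min\left\{d,n-1,\varepsilon^{-2}\log(2+\varepsilon^2n)\right\}.
\]
Alon and Klartag \cite{AK} completed the lower bound. Jain \cite{Jain} proved the upper bound and showed that linear maps attain it.

We give a simpler proof of Jain's theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $n,d\geq2$ and $0<\varepsilon<1/2$. For every $n$-point set $X\subseteq\R^d$ there is a linear map $L:\R^d\to\R^r$ with distortion at most $1+\varepsilon$ on $X$, where
\[
 r\leq\min\left\{d,\ n-1,\ 10^4\,\frac{\log(2+\varepsilon^2n)}{\varepsilon^2}\right\}.
\]
\end{theorem}

\paragraph{\bf Remark.}
(i) We know of two earlier proofs. The one in \cite{Jain} builds a matrix Brownian motion through a sequence of stopping times, and analyzes it with the strong Markov property, the It\^o isometry and a tail bound for continuous martingales. The acknowledgments of \cite{Jain} report a second one, found by GPT-5.6 Sol in a conversation with Or Zamir, which applies Gaussian correlation and Gaussian isoperimetry in the framework of Rothvoss \cite{Rothvoss}. The proof in Sections~\ref{sec:iteration} and~\ref{sec:step} needs only linear algebra, compactness and one-variable calculus.

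\smallskip

(ii) Our argument is an existence proof. We make no claim about running time, and we have not optimized the constant.

\subsection{Rank reduction}

As in \cite{SYZ,Jain}, we describe a linear map $A$ by the positive-semidefinite matrix $M=A^{\T}A$. Then $\norm{Au}^2=u^{\T}Mu$, and every $M\succeq0$ arises in this way from a matrix $A$ with $\rank M$ rows. Theorem~\ref{thm:main} comes from repeating the following step, a version of \cite[Theorem~1.2]{Jain}, which removes a quarter of the dimensions.

\begin{theorem}\label{thm:step}
Let $k,m\geq1$ be integers, and let $\delta>0$ satisfy
\begin{equation}\label{eq:hyp}
 32m\leq k^2e^{\delta^2k/32}.
\end{equation}
For any unit vectors $u_1,\ldots,u_m\in\R^k$ there is a $k\times k$ matrix $M\succeq0$ with
\[
 \rank M\leq\frac{3k}{4}
 \qquad\text{and}\qquad
 \max_{\ell\leq m}\abs{u_\ell^{\T}Mu_\ell-1}\leq\delta.
\]
\end{theorem}

\paragraph{\bf Remark.}
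A random projection and a union bound would require $m\lesssim e^{c\delta^2k}$. The additional factor $k^2$ in \eqref{eq:hyp} is what turns $\log n$ into $\log(2+\varepsilon^2n)$.

\subsection{Proof overview}\label{sec:overview}

Following Jain, we look for $M$ in the form $I\pm Q$, where $Q$ belongs to
\begin{equation}\label{eq:K}
 \mathcal K=\left\{Q\in\Sym_k:\ -I\preceq Q\preceq I,\quad
 \abs{u_\ell^{\T}Qu_\ell}\leq\delta\ \text{ for all }\ell\leq m\right\}
\end{equation}
and has many eigenvalues equal to $\pm1$. Jain reaches such a point by a random walk in $\mathcal K$, modeled on that of Lovett and Meka \cite{LM}. We take instead any minimizer on $\mathcal K$ of
\begin{equation}\label{eq:Psi}
 \Psi(Q)=\log\sum_{\ell=1}^m\cosh\left(\frac{\delta k}{16}\,u_\ell^{\T}Qu_\ell\right)
 -\frac{\delta^2}{32}\|Q\|_F^2.
\end{equation}

Minimality gives two estimates. Comparison with $\Psi(0)$ shows that few of the $m$ linear constraints are tight. The second derivative test shows that the face of $\mathcal K$ containing $Q$ in its relative interior has small dimension. The reason is that the second term of $\Psi$ has the same negative curvature in every direction, whereas the Hessian of the first term has bounded trace and can compensate in only $k^2/16$ dimensions. A low-dimensional face with few tight linear constraints must have many tight spectral constraints, so $Q$ has many eigenvalues $\pm1$.

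Several of the ingredients are borrowed. The set $\mathcal K$, the passage from $Q$ to $I\pm Q$, and the geometric summation of errors are from \cite{Jain}. The closing dimension count is that of Barvinok \cite{Barvinok} and Pataki \cite{Pataki}; see \cite{TSSMV} for the two-sided form. The hyperbolic cosine potential goes back to Spencer \cite{Spencer}. Closest to our two estimates is the deterministic Lovett--Meka walk of Levy, Ramadas and Rothvoss \cite{LRR}, which measures progress by the squared norm, bounds the second-order change of exponential weights by a trace, and uses the total weight to control the heavy constraints. Related potentials appear in \cite{PV,EJ}. Reis and Song \cite{RS} prove a version of Spencer's discrepancy theorem by examining a minimizer of a potential in place of a walk. What is new here, as far as we know, is that a minimizer of the single function \eqref{eq:Psi} solves the rank-reduction problem.

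\subsection{Notation}

Logarithms are natural. We write $\Sym_k$ for the real symmetric $k\times k$ matrices, with inner product $\langle A,B\rangle_F=\tr(AB)$, norm $\|\cdot\|_F$ and semidefinite order $\preceq$. The orthogonal projection onto a subspace $E$ is $P_E$, and eigenvalues are listed with multiplicity.

\subsection*{AI disclosure}
The argument and the text of this paper were produced by an AI system.

\section{Dimension reduction by iteration}\label{sec:iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:step}]
Put
\[
 m=\binom n2,\qquad
 \delta=\frac{\varepsilon}{12},\qquad
 R=\frac{64\log(2+\varepsilon^2n)}{\delta^2}
  =9216\,\frac{\log(2+\varepsilon^2n)}{\varepsilon^2}.
\]
Then $Re^{\delta^2R/64}=R(2+\varepsilon^2n)\geq R\varepsilon^2n\geq4n$. Squaring gives
\begin{equation}\label{eq:R}
 R^2e^{\delta^2R/32}\geq16n^2\geq32m.
\end{equation}

Let $L_0:\R^d\to\R^{k_0}$ be the orthogonal projection onto the span of the differences of points of $X$, written in orthonormal coordinates. It preserves distances in $X$, and $k_0\leq\min\{d,n-1\}$.

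Suppose that we have a linear map $L_j:\R^d\to\R^{k_j}$ that is injective on $X$, with $k_j>R$. Set $\delta_j=\delta\sqrt{R/k_j}<1$. Since $\delta_j^2k_j=\delta^2R$, inequality \eqref{eq:R} shows that $k_j$ and $\delta_j$ satisfy \eqref{eq:hyp}. Apply Theorem~\ref{thm:step} to the vectors $L_j(x-y)/\norm{L_j(x-y)}$, one for each pair of points of $X$. Write the resulting matrix as $A^{\T}A$, where $A$ has $k_{j+1}\leq3k_j/4$ rows, and let $L_{j+1}=AL_j$. For distinct $x,y\in X$,
\begin{equation}\label{eq:ratio}
 1-\delta_j\leq\frac{\norm{L_{j+1}(x-y)}^2}{\norm{L_j(x-y)}^2}
 \leq1+\delta_j\leq\frac1{1-\delta_j}.
\end{equation}
In particular, $L_{j+1}$ is again injective on $X$.

Stop at the first $s\geq0$ with $k_s\leq R$, so that $k_s\leq\min\{d,n-1,R\}$. For $j<s$ we have $k_j>(4/3)^{s-1-j}R$, and hence
\[
 \sum_{j<s}\delta_j\leq\delta\sum_{i\geq0}\left(\frac34\right)^{i/2}
 <8\delta=\frac{2\varepsilon}{3}.
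\]
Thus $\rho=\prod_{j<s}(1-\delta_j)\geq1-2\varepsilon/3\geq1/(1+\varepsilon)$, where the last step uses $\varepsilon<1/2$. By \eqref{eq:ratio}, the map $L_s$ multiplies each distance in $X$ by a factor between $\rho^{1/2}$ and $\rho^{-1/2}$. Its distortion is therefore at most $1/\rho\leq1+\varepsilon$, and we take $L=L_s$.
\end{proof}

\section{Proof of the rank-reduction theorem}\label{sec:step}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
For $H\in\Sym_k$, write
\[
 q_\ell(H)=u_\ell^{\T}Hu_\ell=\langle H,u_\ell u_\ell^{\T}\rangle_F,
 \qquad
 \Phi(H)=\sum_{\ell=1}^m\cosh\left(\frac{\delta k}{16}\,q_\ell(H)\right).
\]
The set $\mathcal K$ in \eqref{eq:K} is compact and contains $0$. Let $Q\in\mathcal K$ minimize
\[
 \Psi=\log\Phi-\frac{\delta^2}{32}\|\cdot\|_F^2
\]
over $\mathcal K$. Let $E$ be the span of the eigenvectors of $Q$ with eigenvalues in $(-1,1)$, and set
\[
 J=\{\ell:\abs{q_\ell(Q)}=\delta\},
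 \qquad
 \mathcal V=\{H\in\Sym_k:\ H=P_EHP_E,\ \ q_\ell(H)=0\text{ for all }\ell\in J\}.
\]

\smallskip
\paragraph{\bf Few constraints are tight.}
Since $\Psi(Q)\leq\Psi(0)=\log m$ and $\|Q\|_F^2\leq k$, we have $\Phi(Q)\leq me^{\delta^2k/32}$. Each $\ell\in J$ contributes $\cosh(\delta^2k/16)\geq\frac12e^{\delta^2k/16}$ to $\Phi(Q)$. So, by \eqref{eq:hyp},
\begin{equation}\label{eq:J}
 \abs{J}\leq2me^{-\delta^2k/32}\leq\frac{k^2}{16}.
\end{equation}

\smallskip
\paragraph{\bf Few directions are free.}
Let $H\in\mathcal V$. Then $Q+tH\in\mathcal K$ whenever $\abs t$ is small enough. Indeed, $Q+tH$ agrees with $Q$ on $E^\perp$, its eigenvalues on $E$ stay in $(-1,1)$, the forms indexed by $J$ do not change, and the other forms stay in $(-\delta,\delta)$. Hence $t\mapsto\Psi(Q+tH)$ has a local minimum at $t=0$. Using $(\log\varphi)''\leq\varphi''/\varphi$ for $\varphi(t)=\Phi(Q+tH)$, we obtain
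\[
 0\leq\frac{d^2}{dt^2}\Psi(Q+tH)\Big|_{t=0}
 \leq\left(\frac{\delta k}{16}\right)^2\sum_{\ell=1}^mp_\ell\,q_\ell(H)^2
 -\frac{\delta^2}{16}\|H\|_F^2,
\]
where the weights $p_\ell=\cosh\bigl(\delta k\,q_\ell(Q)/16\bigr)/\Phi(Q)$ are positive, sum to $1$, and do not depend on $H$. Equivalently,
\[
 \|H\|_F^2\leq\frac{k^2}{16}\sum_{\ell=1}^mp_\ell\,\langle H,u_\ell u_\ell^{\T}\rangle_F^2
 \qquad(H\in\mathcal V).
\]
Sum this over an orthonormal basis of $\mathcal V$. Since $\|u_\ell u_\ell^{\T}\|_F=1$, Bessel's inequality gives
\begin{equation}\label{eq:V}
 \dim\mathcal V\leq\frac{k^2}{16}\sum_{\ell=1}^mp_\ell=\frac{k^2}{16}.
\end{equation}

\smallskip
\paragraph{\bf Counting dimensions.}
The matrices $H\in\Sym_k$ with $H=P_EHP_E$ form a space of dimension at least $(\dim E)^2/2$, and $\mathcal V$ is cut out of it by $\abs J$ linear equations. By \eqref{eq:J} and \eqref{eq:V},
\[
 \frac{(\dim E)^2}{2}\leq\dim\mathcal V+\abs J\leq\frac{k^2}{8},
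\]
so $\dim E\leq k/2$. Thus at least $k/2$ eigenvalues of $Q$ lie in $\{-1,1\}$, and one of $I+Q$ and $I-Q$ has a kernel of dimension at least $k/4$. Call that matrix $M$. Then $\rank M\leq3k/4$. Because $Q\in\mathcal K$, we also have $M\succeq0$ and $\abs{u_\ell^{\T}Mu_\ell-1}=\abs{q_\ell(Q)}\leq\delta$ for every $\ell$.
\end{proof}

\end{document}
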